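\documentclass[11pt]{article}
\title{Rainbow independent sets and maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm, amsmath, amsfonts}

\newcommand{\df}{\operatorname{def}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{charging}{Charging Scheme}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Aharoni, Briggs, Kim and Kim (2019) pose the following problem, motivated by rainbow matchings: What is the least number $f_\Delta(n)$ such that any $f_\Delta(n)$ independent sets of size $n$, in a graph of maximum degree at most $\Delta$, have a rainbow independent set of size $n$?

Their bounds $\lceil(\Delta+1)/2\rceil(n-1)+1\le f_\Delta(n)\le\Delta(n-1)+1$ differ by a factor of about $2$. We determine the coefficient of $n$ up to an additive error that tends to zero as $\Delta$ grows. Our main result is that $f_\Delta(n)\le\bigl(\Delta-5+O(\Delta^{-1/12})\bigr)n$. The constant $5$ is best possible: for large $n$ we have $f_\Delta(n)>(\Delta-5)n$, even if the rainbow set is allowed to fall short of $n$ by a small linear amount.
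\end{abstract}

\section{Introduction}

The question studied here comes from the work of Aharoni, Briggs, Kim and Kim~\cite{ABKK}, and it descends from a theorem on matchings. By a result of Drisko~\cite{Dr}, in the form given by Aharoni and Berger~\cite{AB}, any $2n-1$ matchings of size $n$ in a bipartite graph have a rainbow matching of size $n$.

A matching is an independent set in a line graph, so one can look for similar statements about independent sets in other graphs. Some restriction on the graph is needed, since the parts of a complete multipartite graph have no rainbow independent set of size $2$, however many of them there are. One of the main problems of~\cite{ABKK} is to find the right statement when the only restriction is a bound on the degrees.

\subsection{The combinatorial problem}

Let $I_1,\ldots,I_N$ be independent sets in a graph $G$, not necessarily distinct. We refer to the indices $1,\ldots,N$ as \emph{colors}. A set of vertices is \emph{rainbow} if its elements can be given distinct colors in such a way that a vertex of color $c$ belongs to $I_c$.

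For $m\le n$, let $f_\Delta(n,m)$ be the least $N$ such that any $N$ independent $n$-sets, in any graph of maximum degree at most $\Delta$, have a rainbow independent $m$-set. The problem is to determine $f_\Delta(n)=f_\Delta(n,n)$. Clearly $f_\Delta(n,m)\le f_\Delta(n)$.

Aharoni et al.\ showed that
\begin{equation}\label{eq_known}
\left\lceil\frac{\Delta+1}{2}\right\rceil(n-1)+1\le f_\Delta(n)\le\Delta(n-1)+1.
\end{equation}
The upper bound comes from Brooks' theorem. For the lower bound, let $q=\lceil(\Delta+1)/2\rceil$, place $qn$ vertices around a circle, and join two of them if they are fewer than $q$ steps apart. There are exactly $q$ independent $n$-sets, and they are disjoint, so one can take $n-1$ copies of each.

They conjectured that the lower bound is the truth, and proved this for $\Delta\le2$ and for $n\le3$. Kim and Lew~\cite{KL} obtained the upper bound $\lfloor(\Delta/2+1)(n-1)\rfloor+1$ for claw-free graphs. We know of no published improvement of either side of~\eqref{eq_known} for general graphs.

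We show that the correct coefficient of $n$ is $\Delta-5+o(1)$. Our main result is the upper bound:

\begin{theorem}\label{thm_upper}
There is an absolute constant $C$ such that, for all large enough $\Delta$ and all $n$,
\begin{equation*}
f_\Delta(n)\le\bigl(\Delta-5+C\Delta^{-1/12}\bigr)(n-1)+1.
\end{equation*}
\end{theorem}

The number $5$ cannot be increased, even if we settle for a smaller rainbow set:

\begin{theorem}\label{thm_lower}
Let $\Delta\ge5$ and $0<\lambda<\Delta-5+2/\lceil\Delta/2\rceil$. There exists $\gamma>0$ such that $f_\Delta(n,m)>\lambda n$ whenever $n$ is large enough and $(1-\gamma)n\le m\le n$.
\end{theorem}

Thus, for every large $\Delta$ there is a $\gamma>0$ such that
\begin{equation*}
\Delta-5<\frac{f_\Delta(n,m)}{n}\le\Delta-5+C\Delta^{-1/12}
\end{equation*}
for all large $n$ and all $(1-\gamma)n\le m\le n$. In particular, neither side of~\eqref{eq_known} is tight for large $\Delta$ and $n$.

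\subsection{Overview of the proof}

Our use of charging schemes for Theorem~\ref{thm_upper} follows the work of Nivasch and Omri~\cite{NO} on Grinblat's rainbow matching problem. They organize the elements into components around a partial solution, use chains of substitutions to restrict what can be attached to a component, and then play several charging schemes against one another. Our components are cliques, and our substitutions are handled by Hall's theorem.

Suppose that at least $(\Delta-5)(n-1)$ colors have no rainbow independent $n$-set. In the first step we find almost $n$ disjoint cliques of size close to $\Delta$, which we call \emph{blocks}.

In the second step we try to make a set $I_c$ rainbow by replacing its vertices with other vertices of the same blocks. The failure of this attempt gives a subset $Y_c\subseteq I_c$ that has too few colors, and in which most substitutions are obstructed by other vertices of $I_c$. From these subsets we assemble a set $Y$ with at least one vertex per color. It then suffices to count vertices of $Y$.

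In the third step we charge the obstructed substitutions to the edges that obstruct them. A clique can have $\Delta+1$ vertices, and we find three losses against this figure. A typical block loses one vertex, because its vertices need a neighbor outside it. It loses another on average, because some $I_c$ almost avoids $Y$. The last loss is caused by the obstructing vertices. One that has $\beta$ neighbors in the blocks has at most $\Delta-\beta$ other neighbors, so it contributes about $1/(\Delta-\beta)\ge4\beta/\Delta^2$ to a rainbow independent set. The numbers $\beta$ add up to at least about $\Delta n$, so these vertices take the place of about $4n/\Delta$ blocks. This leaves $(\Delta+1)-1-1-4=\Delta-5$.

The construction for Theorem~\ref{thm_lower} suffers essentially these three losses and no others.

\subsection{Related work}

Kim and Lew~\cite{KL} also proved a topological strengthening of the upper bound in~\eqref{eq_known}, and showed that the corresponding strengthening of the conjecture fails for $\Delta=3$. Graphs of maximum degree $2$ are studied further in~\cite{LL,MHGLY}. In line graphs, $n$ independent $n$-sets already have a rainbow independent set of size $n-o(n)$~\cite{MPS}. Theorem~\ref{thm_lower} shows that graphs of bounded degree behave very differently.

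\section{Proof of Theorem~\ref{thm_upper}}

We will use the following theorem of Haxell~\cite{Ha}: \emph{If the vertex set of a graph of maximum degree at most $D$, $D\ge1$, is partitioned into sets of size at least $2D$, then some independent set meets all of them.}

The case $n=1$ is trivial, so let $k=n-1\ge1$. Let $\Delta$ be large, and put $D=\lfloor\Delta^{1/6}\rfloor$. All constants implicit in the $O$-notation are absolute. Let $I_1,\ldots,I_N$ be independent $n$-sets in a graph $G$ of maximum degree at most $\Delta$, and suppose that every rainbow independent set has size at most $k$. We may assume that $N\ge(\Delta-5)k$, and we have to prove that
\begin{equation}\label{eq_goal}
N\le(\Delta-5)k+O(k/\sqrt D).
\end{equation}
For a vertex $v$ let $L(v)=\{c:v\in I_c\}$, and for a set $A$ of vertices let $L(A)=\bigcup_{v\in A}L(v)$.

As in~\cite{ABKK}, choose distinct representatives for $I_1,\ldots,I_N$ greedily. If we got stuck at $I_c$, then $I_c$ would be contained in a rainbow set, which is impossible. So we obtain a rainbow set $U$ of size $N$.

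\begin{observation}\label{obs_7k}
Every rainbow set $E$ disjoint from $U$ has size at most $7k$.
\end{observation}

\begin{proof}
Fix rainbow colorings of $U$ and of $E$. Let $G^+$ be obtained from $G[U\cup E]$ by joining every two vertices that have the same color. The new edges form a matching between $U$ and $E$, so $G^+$ has maximum degree at most $\Delta+1$. Its independent sets are rainbow, so they have size at most $k$. Hence $N+|E|\le(\Delta+2)k$.
\end{proof}

Let $R$ be a largest independent subset of $U$; then $|R|\le k$. For $r\in R$, let $Q_r$ consist of $r$ and of the vertices of $U\setminus R$ whose only neighbor in $R$ is $r$. These sets are disjoint. Each is a clique, since otherwise we could replace $r$ by two vertices. Put $j(Q_r)=\Delta+1-|Q_r|$. A vertex of $Q_r$ has at most $j(Q_r)$ neighbors outside $Q_r$. The following count is standard; compare~\cite{Fa}.

\begin{charging}
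A vertex of $Q_r$ gives two charges to $r$. A vertex of $U$ that lies in no $Q_r$ has at least two neighbors in $R$, and it gives one charge to each of two of them.
\end{charging}

The vertex $r$ receives at most $2|Q_r|+j(Q_r)=2(\Delta+1)-j(Q_r)$ charges, and there are $2N\ge2(\Delta-5)k$ charges in all. Therefore $N\le(\Delta+1)k$, and
\begin{equation}\label{eq_first}
2(\Delta+1)(k-|R|)+\sum_{r\in R}j(Q_r)\le12k.
\end{equation}

Call $Q_r$ a \emph{block} if $j(Q_r)\le D$. Let $P$ be the number of blocks and $B$ their union. From~\eqref{eq_first} we get
\begin{equation}\label{eq_blocks}
0\le k-P\le12k/D,\qquad(\Delta+1)P-|B|\le12k,\qquad|U\setminus B|=O(\Delta k/D).
\end{equation}

We now turn to substitutions. Let $c$ be a color, and let $p\in I_c$ lie in a block $Q$. Note that $p$ is the only vertex of $I_c$ in $Q$. A \emph{substitute} for $p$ in $I_c$ is a vertex of $Q$ with no neighbor in $I_c\setminus\{p\}$. We say that $p$ is \emph{loose} in $I_c$ if it has at least $2D^2$ substitutes. Vertices outside $B$ are never loose.

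\begin{lemma}\label{lemma_switch}
For every color $c$ there exist a nonempty set $Y_c\subseteq I_c$, a set of colors $T_c\supseteq L(Y_c)$, and an injection $\varphi_c\colon T_c\to Y_c$, such that:
\begin{enumerate}
\item[(a)] $|T_c|<|Y_c|$;
\item[(b)] at most $|Y_c|/D$ vertices of $Y_c$ are loose in $I_c$;
\item[(c)] for every $d\in T_c$, either $\varphi_c(d)\in U$ or $\varphi_c(d)\in I_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each loose $p\in I_c$ take $D$ disjoint sets of $2D$ substitutes. Apply Haxell's theorem to all these sets, keeping only the edges that join different blocks. We obtain $D$ substitutes for each loose $p$, with no edges between the substitutes chosen for different vertices. Let $A_p$ consist of $p$ and its chosen substitutes. If $p\in I_c$ is not loose, let $A_p=\{p\}$.

The $n$ sets $A_p$ are disjoint, and no edge joins two of them. So distinct representatives for the sets $L(A_p)$ would yield a rainbow independent $n$-set. By Hall's theorem, there is therefore a set $Y_c\subseteq I_c$ for which $T_c=\bigcup_{p\in Y_c}L(A_p)$ satisfies (\emph{a}). Take $Y_c$ minimal.

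If $p$ is loose, then $A_p$ consists of at least $D$ vertices of the rainbow set $U$. So the number of loose vertices in $Y_c$ is at most $|T_c|/D$, which gives (\emph{b}).

By minimality, all but one of the sets $L(A_p)$, $p\in Y_c$, have distinct representatives, and by (\emph{a}) these exhaust $T_c$. Let $\varphi_c(d)$ be the vertex $p$ for which $d$ represents $L(A_p)$. If $p\notin U$ then $A_p=\{p\}$, so $p\in I_d$.
\end{proof}

Go through the colors in nondecreasing order of $|Y_c|$, and declare $c$ a \emph{leader} if it does not belong to $T_b$ for any earlier leader $b$. Since $c\in T_c$, every color $c$ belongs to $T_b$ for some leader $b$ with $|Y_b|\le|Y_c|$. The sets $Y_b$ of the leaders are pairwise disjoint, because if $Y_b$ meets $Y_{b'}$ then $b'\in L(Y_b)\subseteq T_b$. Let $Y$ be their union.

\begin{lemma}\label{lemma_W}
There is a rainbow set $E$, disjoint from $U$, such that $W=U\cup E$ has the following properties:
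\begin{enumerate}
\item[(a)] $|W\cap Y|\ge N$ and $|W\setminus Y|\le7k$.
\item[(b)] All but at most $21k$ colors $c$ satisfy $I_c\subseteq W$ and belong to $T_b$ for exactly one leader $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each color $d$ choose a leader $b$ with $d\in T_b$, and put $y_d=\varphi_b(d)$. These are $N$ distinct vertices of $Y$. By Lemma~\ref{lemma_switch}(\emph{c}), those outside $U$ form a rainbow set. Extend it to a set $E$ that is maximal among the rainbow sets disjoint from $U$. Then $W$ contains every $y_d$, and $|W|\le N+7k$ by Observation~\ref{obs_7k}. This proves (\emph{a}).

Fix a rainbow coloring of $E$. If $c$ is not one of its at most $7k$ colors, then $I_c\subseteq W$ by maximality. Next, if $d\in T_{b'}$ for a second leader $b'$, put $y'_d=\varphi_{b'}(d)$ for one such $b'$. The vertices $y_d$ and $y'_d$ are all distinct, and by Observation~\ref{obs_7k} at most $7k$ of each kind lie outside $U$. So there are at most $N+14k$ of them, and at most $14k$ colors have a second leader.
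\end{proof}

Call the colors described in Lemma~\ref{lemma_W}(\emph{b}) \emph{regular}. If $c$ is regular and $b$ is its leader, then
\begin{equation}\label{eq_regular}
I_c\cap Y\subseteq Y_b\qquad\text{and}\qquad|Y_b|\le|Y_c|.
\end{equation}
From now on $G^+$ is the graph on $W$ defined in the proof of Observation~\ref{obs_7k}. Adjacency refers to $G$ unless $G^+$ is mentioned.

A vertex of $W\setminus B$ is a \emph{satellite} of a block if it has at least $\Delta-\Delta/D$ neighbors in that block. Let $S$ be the set of all satellites, and let $X=W\setminus(B\cup S)$. For $x\in X$, let $\beta(x)$ be the number of neighbors of $x$ in $B$. At most $(\Delta+1)j(Q)$ edges leave a block $Q$, so
\begin{equation}\label{eq_edges}
(\Delta-\Delta/D)|S|+\sum_{x\in X}\beta(x)\le(\Delta+1)\bigl((\Delta+1)P-|B|\bigr).
\end{equation}
Together with~\eqref{eq_blocks} and the bounds $(\Delta-5)k\le|W|\le|U|+7k$, this gives
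\begin{equation}\label{eq_X}
|S|=O(k),\qquad|X|=O(\Delta k/D),\qquad|X|\ge\Delta(k-P)-O(k).
\end{equation}

We next measure how much room there is in $X$. A set $J\subseteq X$ \emph{spoils} a block $Q$ if fewer than $2D$ vertices of $Q$ have no $G^+$-neighbor in $J$. In that case $G^+$ has at least $\Delta-3D$ edges between $J$ and $Q$.

\begin{observation}\label{obs_extend}
If $J\subseteq X$ is independent in $G^+$ and spoils $z$ blocks, then $|J|\le k-P+z$.
\end{observation}

Indeed, $G^+$ and $G$ agree on $B$, so Haxell's theorem extends $J$ to an independent set of $G^+$ with one more vertex in each unspoiled block.

Give each $x\in X$ the weight
\begin{equation*}
w(x)=\min\left\{\frac{\Delta}{\Delta+2-\beta(x)},\ \sqrt D\right\}.
\end{equation*}
Since $\beta(\Delta+2-\beta)\le(\Delta+2)^2/4$ for every $\beta$, and since $\sqrt D\ge4$, we have
\begin{equation}\label{eq_w}
w(x)\ge1-\frac2\Delta\qquad\text{and}\qquad w(x)\ge\frac{4\Delta}{(\Delta+2)^2}\,\beta(x).
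\end{equation}

\begin{lemma}\label{lemma_weight}
We have $\sum_{x\in X}w(x)\le\Delta(k-P)+O(k/D)$.
\end{lemma}

\begin{proof}
We truncate the random-ordering proof of the Caro--Wei bound~\cite{Ca,We}. Give the vertices of $X$ independent uniform labels from $[0,1]$, and call a vertex \emph{active} if its label is at most $D/\Delta$. Let $J$ consist of the active vertices whose label is smaller than the labels of all their $G^+$-neighbors in $X$. Then $J$ is independent in $G^+$.

Fix $x\in X$ and put $\mu=\Delta/w(x)$. Then $\mu\ge\Delta/\sqrt D$, and in $G^+$ the vertex $x$ has at most $\Delta+1-\beta(x)\le\mu-1$ neighbors in $X$. Hence
\begin{equation*}
\Pr[x\in J]\ge\int_0^{D/\Delta}(1-t)^{\mu-1}\,dt\ge\frac{1-e^{-\sqrt D}}{\mu}\ge\frac{w(x)}{\Delta+1}.
\end{equation*}

Now fix a block $Q$, and for $x\in X$ let $a_x$ be the number of $G^+$-neighbors of $x$ in $Q$. We have $a_x\le\Delta-\Delta/D+1$, because $x$ is not a satellite, and $\sum_xa_x\le(D+1)(\Delta+1)$. Let $\sigma$ be the sum of $a_x$ over the active vertices, and let $Z$ be the sum of $a_xa_y$ over the ordered pairs of distinct active vertices. If $J$ spoils $Q$, then $\sigma\ge\Delta-3D$, and so
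\begin{equation*}
Z=\sum_{x\text{ active}}a_x(\sigma-a_x)\ge(\Delta-3D)(\Delta/D-3D-1)\ge\frac{\Delta^2}{2D}.
\end{equation*}
The expectation of $Z$ is at most $(D/\Delta)^2(\sum_xa_x)^2=O(D^4)$. By Markov's inequality, $Q$ is spoiled with probability $O(D^5/\Delta^2)$.

Taking expectations in Observation~\ref{obs_extend}, we get
\begin{equation*}
\sum_{x\in X}w(x)\le(\Delta+1)\bigl(k-P+O(kD^5/\Delta^2)\bigr).
\end{equation*}
The lemma follows, as $k-P=O(k/D)$ and $D^6\le\Delta$.
\end{proof}

\begin{lemma}\label{lemma_small}
Every independent set $I\subseteq X$ has size $O(k/\sqrt D)$.
\end{lemma}

\begin{proof}
Call $x\in X$ \emph{heavy} if $w(x)=\sqrt D$. If there are $\eta$ heavy vertices, then the total weight is at least $(1-2/\Delta)|X|+(\sqrt D-1)\eta$. Lemma~\ref{lemma_weight} and~\eqref{eq_X} give $\eta=O(k/\sqrt D)$.

The remaining vertices of $I$ split into a subset of $U$ and a subset of $E$, both independent in $G^+$. Let $J$ be either one. In $G^+$, each vertex of $J$ has at most $\Delta+3-\Delta/\sqrt D$ neighbors in $B$. So the number of blocks spoiled by $J$ is at most
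\begin{equation*}
\frac{\Delta+3-\Delta/\sqrt D}{\Delta-3D}\,|J|\le\left(1-\frac1{2\sqrt D}\right)|J|.
\end{equation*}
By Observation~\ref{obs_extend}, $|J|\le2\sqrt D\,(k-P)=O(k/\sqrt D)$.
\end{proof}

We now locate the vertices that obstruct the substitutions. This takes two more charging schemes.

\begin{charging}
Every color $c$ charges $1/|Y_c|$ to each vertex $p\in Y_c$. We call this amount the charge of the pair $(c,p)$.
\end{charging}

The total charge is $N$. If $p\in Y_c$, then $c\in L(p)$ and $|L(p)|\le|T_c|<|Y_c|$. Therefore \emph{no vertex receives a total charge of more than $1$}.

Call a pair $(c,p)$ with $p\in Y_c$ \emph{good} if $c$ is regular, $p\in B\cap Y$, $p$ is not loose in $I_c$, and $p$ is adjacent to every satellite of its block.

\begin{lemma}\label{lemma_good}
The good pairs have total charge at least $(1-O(1/D))\Delta k$.
\end{lemma}

\begin{proof}
The colors that are not regular account for at most $21k$. For the other colors we have $p\in W$, and only $O(\Delta k/D)$ vertices of $W$ lie outside $B\cap Y$, by~\eqref{eq_X} and Lemma~\ref{lemma_W}(\emph{a}). The pairs in which $p$ is loose account for at most $N/D$, by Lemma~\ref{lemma_switch}(\emph{b}). Finally, each of the $O(k)$ satellites is nonadjacent to at most $\Delta/D+1$ vertices of its block.
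\end{proof}

\begin{charging}
Let $(c,p)$ be a good pair, and let $Q$ be the block of $p$. For each $v\in Q$ that is not a substitute for $p$ in $I_c$, choose a neighbor $h\in I_c\setminus\{p\}$ of $v$, and charge $1/|Y_c|$ to the ordered pair $(v,h)$.
\end{charging}

Here $h\in W$, because $c$ is regular. Since $h$ is not adjacent to $p$, it is neither a vertex of $Q$ nor a satellite of $Q$. Note also that, for a fixed $v\in Q$, the pairs $(v,h)$ together receive at most $|Q|\le\Delta+1$.

\begin{lemma}\label{lemma_obstruct}
In Charging Scheme 3, the pairs $(v,h)$ with $h\in X\setminus Y$ receive a total charge of at least $(1-O(1/D))\Delta^2k$.
\end{lemma}

\begin{proof}
Each good pair has at least $|Q|-2D^2\ge\Delta-3D^2$ choices of $v$. By Lemma~\ref{lemma_good}, the scheme distributes at least $(1-O(1/D))\Delta^2k$ altogether. It remains to show that the other pairs receive $O(\Delta^2k/D)$.

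Consider first a pair $(v,h)$ with $h\in Y$, and let $b$ be the leader with $h\in Y_b$. If $(c,p)$ charges $(v,h)$, then both $p$ and $h$ lie in $I_c\cap Y$, so $p\in Y_b$ by~\eqref{eq_regular}. The independent set $Y_b$ has at most one vertex in the block of $v$. Hence $(v,h)$ determines $p$, and it receives at most $1$. Each $v\in B$ has at most $D$ neighbors outside its block, so these pairs receive at most $D|B|=O(D\Delta k)$ in all.

Now let $h\in(B\cup S)\setminus Y$. There are at most $7k$ such vertices. If $(v,h)$ is charged, then $h$ is a vertex or a satellite of a block that does not contain $v$, and $h$ has at most $\Delta/D$ neighbors outside that block. So at most $7k\Delta/D$ vertices $v$ are involved, and these pairs receive at most $(\Delta+1)\cdot7k\Delta/D$.
\end{proof}

\begin{lemma}\label{lemma_losses}
The following two estimates hold:
\begin{enumerate}
\item[(a)] $\sum_{x\in X\setminus Y}\beta(x)\ge(1-O(1/D))\Delta k$.
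\item[(b)] $|(B\cup S)\setminus Y|\ge k-O(k/\sqrt D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (\emph{a}) follows from Lemma~\ref{lemma_obstruct}, since no pair $(v,h)$ receives more than $\Delta+1$.

For (\emph{b}), recall that $N\le(\Delta+1)k$. By Lemma~\ref{lemma_obstruct}, some regular color $c$ charges at least $\Delta/2$ to pairs $(v,h)$ with $h\in X$. It charges each pair at most once, since $c$ and $v$ determine $p$, and it charges at most $\Delta|I_c\cap X|$ such pairs. Hence $|Y_c|\le2|I_c\cap X|$. By~\eqref{eq_regular} and Lemma~\ref{lemma_small},
\begin{equation*}
|I_c\cap(X\cup Y)|\le3|I_c\cap X|=O(k/\sqrt D).
\end{equation*}
All the other vertices of $I_c$ lie in $(B\cup S)\setminus Y$.
\end{proof}

We can now count the vertices of $W\cap Y$. Substitute Lemma~\ref{lemma_losses}(\emph{a}) into~\eqref{eq_edges} and divide by $\Delta+1$. As $|S|=O(k)$ and $P\le k$, we get
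\begin{equation*}
|B\cup S|\le(\Delta+1)P-k+O(k/D)\le\Delta P+O(k/D).
\end{equation*}
So, by Lemma~\ref{lemma_losses}(\emph{b}),
\begin{equation}\label{eq_in}
|(B\cup S)\cap Y|\le\Delta P-k+O(k/\sqrt D).
\end{equation}
Next, use the first inequality of~\eqref{eq_w} on $X\cap Y$ and the second one on $X\setminus Y$. By~\eqref{eq_X} and Lemma~\ref{lemma_losses}(\emph{a}), the total weight of $X$ is at least $|X\cap Y|+4k-O(k/D)$. So, by Lemma~\ref{lemma_weight},
\begin{equation}\label{eq_out}
|X\cap Y|\le\Delta(k-P)-4k+O(k/D).
\end{equation}
Since $N\le|W\cap Y|$, adding~\eqref{eq_in} and~\eqref{eq_out} gives~\eqref{eq_goal}, and Theorem~\ref{thm_upper} is proved. \qed

\section{Proof of Theorem~\ref{thm_lower}}

The notation of this section is independent of the previous one. All our graphs come with a partition of the vertex set into cliques, called \emph{cells}. A \emph{transversal} is an independent set that meets every cell.

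Put $a=\lfloor\Delta/2\rfloor-1$ and $b=\lceil\Delta/2\rceil$. Then $a+b=\Delta-1$ and $ab-a-1=\lfloor\Delta^2/4\rfloor-\Delta>0$, so $\rho=(a+1)/(ab)$ is less than $1$. Let
\begin{equation*}
\theta=1+\frac{\Delta}{ab}\sum_{i\ge0}\rho^i=\frac{\lfloor\Delta^2/4\rfloor}{\lfloor\Delta^2/4\rfloor-\Delta}.
\end{equation*}
Checking even and odd $\Delta$ separately, we find that
\begin{equation}\label{eq_theta}
\frac{\Delta-1}{\theta}=\Delta-5+\frac{2}{\lceil\Delta/2\rceil}>\lambda.
\end{equation}

We first build a graph in which forbidding a few vertices forces an independent set to contain many prescribed ones.

\begin{lemma}\label{lemma_module}
Let $r\ge0$, and let $s$ be a positive multiple of $b^r$. There is a graph $M_r$ of maximum degree at most $\Delta$, with
\begin{equation*}
a^rs\Bigl(1+\frac{\Delta}{ab}\sum_{0\le i<r}\rho^i\Bigr)\le\theta a^rs
\end{equation*}
cells, that carries the following structure. It has a transversal $J_0$. It has $\Delta(a+1)^r$ disjoint sets called \emph{lines}, each made of $s/b^r$ vertices of degree at most $\Delta-1$. It has $(\Delta-1)a^r$ \emph{types}, and each type $\tau$ comes with a transversal $J_\tau$, a subset $K_\tau\subseteq J_\tau$ of size $s$, and a set $\Lambda_\tau$ of lines, such that:
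\begin{enumerate}
\item[(a)] $K_\tau$ is disjoint from $J_0$, and from $J_\sigma$ for every type $\sigma\ne\tau$.
\item[(b)] $J_\tau$ is disjoint from the lines in $\Lambda_\tau$.
\item[(c)] Every independent set $I$ satisfies $|K_\tau\setminus I|\le b^r\df_\tau(I)$, where $\df_\tau(I)$ is the number of cells missed by $I$ plus the number of vertices of $I$ on lines in $\Lambda_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_0$ consist of $s$ disjoint cliques, each with vertices labeled $0,\ldots,\Delta-1$. These are the cells. Let $J_i$ be the set of vertices labeled $i$; these $\Delta$ sets are the lines. The types are $\tau=1,\ldots,\Delta-1$, with $K_\tau=J_\tau$, and with $\Lambda_\tau$ consisting of all lines except $J_\tau$. All the requirements hold.

Suppose that $M_r$ has been built and that $b^{r+1}$ divides $s$. Split each line of $M_r$ into \emph{pieces} of size $b$. To form $M_{r+1}$, take $a$ disjoint copies of $M_r$. For each piece add one new cell $\{z_0,\ldots,z_a\}$, and for $1\le i\le a$ join $z_i$ to the $b$ vertices of that piece in the $i$-th copy. The vertices of the old lines gain one neighbor, and the new vertices have degree at most $a+b=\Delta-1$. The number of new cells is $\Delta(a+1)^rs/b^{r+1}=a^{r+1}s\cdot\rho^r\Delta/(ab)$, as required.

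For each line $\ell$ of $M_r$ and each $0\le i\le a$, the new line $(\ell,i)$ consists of the vertices $z_i$ of all the pieces of $\ell$. The new $J_0$ consists of the old $J_0$ in every copy and of all the vertices $z_0$.

The new types are the pairs $(\tau,i)$ with $1\le i\le a$. Let $K_{(\tau,i)}$ be the $i$-th copy of $K_\tau$, and let
\begin{equation*}
\Lambda_{(\tau,i)}=\{(\ell,i'):\ell\in\Lambda_\tau,\ 0\le i'\le a,\ i'\ne i\}.
\end{equation*}
Let $J_{(\tau,i)}$ consist of $J_\tau$ in the $i$-th copy, $J_0$ in the other copies, $z_i$ for each piece of a line in $\Lambda_\tau$, and $z_0$ for each other piece. This set is independent by property (\emph{b}) of $M_r$. Properties (\emph{a}) and (\emph{b}) of $M_{r+1}$ follow directly.

For (\emph{c}), let $I$ be independent in $M_{r+1}$, and let $I'$ be its part in the $i$-th copy. If $I'$ meets a piece of a line in $\Lambda_\tau$, then the vertex $z_i$ of that piece is not in $I$, so the cell of that piece contributes $1$ to $\df_{(\tau,i)}(I)$. Each cell missed by $I'$ contributes $1$ as well. Pieces have size $b$, so $\df_\tau(I')\le b\df_{(\tau,i)}(I)$, and (\emph{c}) follows by induction.
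\end{proof}

Write $q=(\Delta-1)a^r$ for the number of types, which we rename $1,\ldots,q$, and write $g=\Delta(a+1)^r$ for the number of lines. We need two small devices that force a large independent set to choose a type.

A \emph{chain} has a cell $\{u_\tau^-,u_\tau,u_\tau^+\}$ for each type $\tau$, and edges $u_\tau^+u_{\tau+1}^-$ for $\tau<q$, except that the vertices $u_1^-$ and $u_q^+$ are deleted. Every transversal of a chain contains some $u_\tau$, since otherwise it would contain $u_1^+,u_2^+,\ldots,u_{q-1}^+$ and could not meet the last cell. Conversely, for each $\tau$ there is a transversal consisting of $u_\tau$, the vertices $u_\sigma^+$ with $\sigma<\tau$, and the vertices $u_\sigma^-$ with $\sigma>\tau$.

The second device uses an expander to enforce agreement, as in Papadimitriou and Yannakakis~\cite{PY}. By~\cite{Bo}, for every large even $h$ there is a cubic graph $\Gamma$ on $\{1,\ldots,h\}$ in which at least $|A|/10$ edges leave every set $A$ of at most $h/2$ vertices. A \emph{switch of order $h$} has cells $\{x_i,y_i\}$ for $1\le i\le h$, and edges $x_iy_j$ and $x_jy_i$ for every edge $ij$ of $\Gamma$. It is $4$-regular. We call the $x_i$ \emph{on-vertices} and the $y_i$ \emph{off-vertices}.

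\begin{observation}\label{obs_switch}
An independent set $I$ that misses at most $d$ cells of a switch contains all but at most $31d$ of its on-vertices, or all but at most $31d$ of its off-vertices.
\end{observation}

Indeed, $\Gamma$ has no edge between the disjoint sets $\{i:x_i\in I\}$ and $\{i:y_i\in I\}$. So at most $3d$ edges leave the smaller one, and its size is at most $30d$.

Let $t=\lfloor\varepsilon s\rfloor$, where $\varepsilon>0$ is small and $s$ is large. Let $G$ consist of $M_r$, of $t$ chains, of a switch of order $2gt$ for each type, and of a switch of order $2(qt+s/b^r)$ for each line, with the following additional edges:
\begin{itemize}
\item For each type $\tau$, match the $t$ copies of $u_\tau$ to off-vertices of the switch of $\tau$.
\item For each type $\tau$ and each $\ell\in\Lambda_\tau$, match $t$ on-vertices of the switch of $\tau$ to off-vertices of the switch of $\ell$.
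\item For each line $\ell$, match the vertices of $\ell$ to on-vertices of the switch of $\ell$.
\end{itemize}
The switches are large enough for all these edges to be chosen disjoint. Since $\Delta\ge5$, the maximum degree of $G$ is then at most $\Delta$.

The number of cells of $G$ is at most $\kappa s$, where
\begin{equation*}
\kappa=a^r(\theta+2\Delta\rho^r)+(q+4qg)\varepsilon.
\end{equation*}
By~\eqref{eq_theta}, we can fix $r$ large and then $\varepsilon$ small so that $q(1-\varepsilon)>\lambda\kappa$. Given a large $n$, let $s$ be the largest multiple of $b^r$ with $\kappa s\le n$. Add isolated vertices to $G$, each one a cell, until there are exactly $n$ cells.

For each type $\tau$, extend $J_\tau$ to a set $I_\tau$ as follows. In each chain take the transversal through $u_\tau$ described above. Take all on-vertices in the switches of $\tau$ and of the lines in $\Lambda_\tau$, all off-vertices in the other switches, and all the added isolated vertices. By Lemma~\ref{lemma_module}(\emph{b}), $I_\tau$ is an independent $n$-set. Our family consists of $s-t$ copies of each $I_\tau$. For large $n$ it has $q(s-t)>\lambda n$ members.

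Since $t/n$ tends to $\varepsilon/\kappa$, we can fix $\gamma>0$ such that, for large $n$, the number $d=\gamma n$ satisfies
\begin{equation*}
(t-d)/q>62d\qquad\text{and}\qquad b^r(1+31g)d<t.
\end{equation*}
Let $I$ be an independent set of size at least $(1-\gamma)n$. It misses at most $d$ cells, so it contains a transversal of at least $t-d$ chains. Hence, for some type $\tau$, it contains more than $31d$ copies of $u_\tau$, and so it omits more than $31d$ off-vertices of the switch of $\tau$. By Observation~\ref{obs_switch}, it contains all but at most $31d$ on-vertices of that switch.

Now let $\ell\in\Lambda_\tau$. Then $I$ omits at least $t-31d>31d$ off-vertices of the switch of $\ell$. So it contains all but at most $31d$ on-vertices of this switch too, and therefore $|I\cap\ell|\le31d$. By Lemma~\ref{lemma_module}(\emph{c}),
\begin{equation*}
|K_\tau\setminus I|\le b^r(1+31g)d<t.
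\end{equation*}
Thus $I$ has more than $s-t$ vertices in $K_\tau$. By Lemma~\ref{lemma_module}(\emph{a}), only $s-t$ members of the family meet $K_\tau$. So $I$ is not rainbow, and Theorem~\ref{thm_lower} is proved. \qed

\begin{remark}
Theorem~\ref{thm_upper} is informative only for large $\Delta$, and we have not tried to optimize the exponent $1/12$. By Theorem~\ref{thm_lower}, it cannot be replaced by any number greater than $1$. Our arguments do not give the exact coefficient of $n$ for any fixed $\Delta$, and they do not decide whether the lower bound in~\eqref{eq_known} is tight for small degrees such as $\Delta=3$ and $\Delta=4$.
\end{remark}

\end{document}
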